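\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{R\!R}
\newcommand{\sip}{S\!I^{\geq}}
\newcommand{\iip}{I\!I^{\geq}}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\numberwithin{equation}{section}

\title{Multiplier Sequences of the Third Kind via One Sign Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passare, Rojas, and Shapiro used discriminant amoebae to show that a positive
sequence preserves the sign-independently real-rooted polynomials exactly when
it is log-concave. Forsg{\aa}rd, Novikov, and Shapiro later gave an elementary
proof, based on a characterization of these polynomials. We give a shorter
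proof that needs no characterization: flipping one coefficient produces a
circle that would have to separate two roots of equal modulus.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which linear operators preserve real-rootedness is a problem going
back to Hermite and Laguerre. Its best known case concerns the
\emph{diagonal operator} $T_\ga:x^j\mapsto\ga_jx^j$ of a real sequence
$\ga=(\ga_0,\ga_1,\ldots)$. Write $\rr$ for the set of real polynomials with
only real roots, the zero polynomial included. P\'olya and Schur \cite{PS}
determined the sequences with $T_\ga(\rr)\subseteq\rr$, as well as those for
which this is required only of polynomials whose roots have one sign. These are
the \emph{multiplier sequences of the first} and \emph{second kind}, and both
can be recognized from the images of the polynomials $(1+x)^n$. A third kind
was introduced by Passare, Rojas, and Shapiro \cite{PRS}.

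\begin{dfn}
A \emph{sign flip} of $p=\sum a_jx^j$ is a polynomial $\sum\eps_ja_jx^j$ with
all $\eps_j\in\{\pm1\}$. If every sign flip of $p$ lies in $\rr$, then $p$ is
\emph{sign-independently real-rooted}. The set of such polynomials with
nonnegative coefficients is denoted by $\sip$, and $\ga$ is a
\emph{multiplier sequence of the third kind} if $T_\ga(\sip)\subseteq\rr$.
\end{dfn}

A finite sequence $(\ga_0,\ldots,\ga_k)$ acts on polynomials of degree at most
$k$, and we extend it by zeros when convenient. A nonnegative sequence has
\emph{no internal zeros} if its positive terms are consecutive. Such a sequence
is \emph{log-concave} if it satisfies Tur\'an's inequalities
$\ga_j^2\geq\ga_{j-1}\ga_{j+1}$ for all $j\geq1$.

Our purpose is a short proof of the main theorem of \cite{PRS}. Log-concave
sequences are positive by definition there; we also admit zeros at either end.

\begin{thm}[{\cite[Thm.~1]{PRS}}]\label{th:main}
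Let $\ga$ be a finite or infinite sequence that is positive or, more generally,
nonnegative with no internal zeros. The following are equivalent:
\begin{enumerate}
\item[(i)] $\ga$ is a multiplier sequence of the third kind;
\item[(ii)] $T_\ga\bigl(x^n(1+x)^2\bigr)\in\rr$ for all $n\geq0$;
\item[(iii)] $\ga$ is log-concave;
\item[(iv)] $T_\ga(\sip)\subseteq\sip$.
\end{enumerate}
\end{thm}

\begin{corollary}[{\cite[Cor.~1]{PRS}}]\label{cor:trunc}
Let $a_0+\cdots+a_kx^k\in\sip$. Then every truncation $a_mx^m+\cdots+a_nx^n$
lies in $\sip$, so its nonzero roots are negative. Also
$a_\nu^2\geq4a_{\nu-1}a_{\nu+1}$ for $0<\nu<k$.
\end{corollary}

\begin{remark}
Internal zeros have to be excluded. The sequence $(1,0,0,1)$ satisfies
Tur\'an's inequalities but sends $1+9x+9x^2+x^3$ to $1+x^3\notin\rr$. The first
cubic lies in $\sip$: up to $x\mapsto-x$ and an overall sign, its flips are
$1\pm9x\pm9x^2+x^3$, and all four have positive discriminant.
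\end{remark}

For completeness we also give a direct proof of the companion theorem of
\cite{PRS}, on polynomials with as few real roots as possible. It plays no part
in the proof of Theorem~\ref{th:main}.

\begin{dfn}
Let $\iip_k$ consist of the polynomials $a_0+\cdots+a_kx^k$, with all
$a_j\geq0$ and $a_0a_k>0$, for which every sign flip fixing $a_0$ and $a_k$ has
no real root if $k$ is even, and exactly one if $k$ is odd.
\end{dfn}

\begin{thm}[{\cite[Thm.~2]{PRS}}]\label{th:dual}
A positive sequence $(\ga_0,\ldots,\ga_k)$ satisfies
$T_\ga(\iip_k)\subseteq\iip_k$ if and only if
$\ga_j^k\leq\ga_0^{k-j}\ga_k^j$ for $0<j<k$.
\end{thm}

\noindent
The inequality appears in the arXiv version of \cite{PRS} as
$\ga_j^k\leq(\ga_k/\ga_0)^j$, which agrees with ours under the normalization
$\ga_0=1$.

\section{Background on Dominant Terms}

The proof of Theorem~\ref{th:main} quotes one result, the textbook case of
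Rouch\'e's theorem in which a polynomial is compared with one of its own terms.
Its use for separating roots by modulus goes back to Pellet \cite{Pel}; see
\cite[\S28]{Mar}.

\begin{thma}
Let $q=\sum b_jx^j$ and $r>0$. If $\sum_{j\neq m}|b_j|r^j<|b_m|r^m$, then $q$
has exactly $m$ roots, counted with multiplicity, in the disc $|z|<r$. \qed
\end{thma}

\subsection{Earlier Proofs}
In \cite{PRS}, the set $\sip$ is related to a component of the complement of
the discriminant amoeba, and the recession cone of that component is computed
with Ronkin functions. Problem~2 of that paper asks for an elementary argument.

One was found by Forsg{\aa}rd \cite{For} and is presented by Forsg{\aa}rd,
Novikov, and Shapiro in \cite[\S2]{FNS}. It is the simplest earlier proof we
know. An index $m$ is called \emph{central} there if
$|a_m|r^m\geq\sum_{j\neq m}|a_j|r^j$ for some $r$, and the proof has three
parts:
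\begin{enumerate}
\item[(a)] every index of a sign-independently real-rooted polynomial is
central, by counting the positive roots of a sign flip;
\item[(b)] log-concave sequences preserve central indices, by a lemma on
tropically real-rooted polynomials;
\item[(c)] a polynomial with all indices central is sign-independently
real-rooted, by counting sign changes on both half-lines and using Descartes'
rule of signs.
\end{enumerate}

Two of our ideas come from (a) and (b): to give the $m$th coefficient a sign
opposite to all the others, and to rescale $\ga$ so that its $m$th term is the
largest. The simplification lies in what follows them.

Part (c) involves a radius for every index. To complete it one must put these
radii in order, and one must allow the polynomial to vanish at them, as
$1-2x+x^2$ does at $r=1$. We instead argue by contradiction at a single index,
selected by a pair of conjugate roots. A counterexample makes the inequality at
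that index strict automatically, so Theorem~A applies at once. Thus there are
no radii to order and no equality case or limit to treat. Descartes' rule is
not needed either, since any one positive root of the sign flip will do.

\section{The Proofs of the Main Results}

\subsection{Theorem \ref{th:main}}
Clearly (iv) implies (i). The sign flips $x^n(\pm1\pm2x\pm x^2)$ are
real-rooted, so $x^n(1+x)^2\in\sip$ and (i) implies (ii). The polynomial in
(ii) is $x^n(\ga_n+2\ga_{n+1}x+\ga_{n+2}x^2)$, which is real-rooted exactly
when $\ga_{n+1}^2\geq\ga_n\ga_{n+2}$. So (ii) is equivalent to (iii). (For a
finite sequence only $n\leq k-2$ is needed.)

Now assume (iii), let $p=\sum a_jx^j\in\sip$, and suppose that a sign flip
$q=\sum\eps_j\ga_ja_jx^j$ of $T_\ga(p)$ has a non-real root. List all roots of
$q$, with multiplicity, so that $|z_1|\leq|z_2|\leq\cdots$. Since non-real
roots come in conjugate pairs,
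\[
|z_m|=|z_{m+1}|>0\quad\text{for some }m.
\]
In particular $q$ has degree greater than $m$ and vanishes at $0$ to order less
than $m$. So $\ga_ia_i>0$ and $\ga_la_l>0$ for some $i<m<l$, and hence
$\ga_m,\ga_{m+1}>0$.

Replacing $\ga_j$ by $c\rho^j\ga_j$, with $c,\rho>0$, preserves log-concavity
and replaces $q(x)$ by $c\,q(\rho x)$. We may therefore assume
$\ga_m=\ga_{m+1}=1$. The ratios of consecutive positive terms of $\ga$ are
nonincreasing, so $\ga_j\leq1$ for all $j$. Moreover $\ga_ja_j<a_j$ for some
$j\neq m$, since otherwise $q$ would be a sign flip of $p$, and so real-rooted.

The sign flip $p-2a_mx^m$ has a root $r>0$. Indeed, it is real-rooted, so
otherwise it would be a positive multiple of a product of factors $x+t$ with
$t\geq0$. The coefficients of such a product are nonnegative with no internal
zeros, whereas here $a_i>0$, $-a_m\leq0$, and $a_l>0$. Consequently
\[
\sum_{j\neq m}\ga_ja_jr^j\;<\;\sum_{j\neq m}a_jr^j\;=\;a_mr^m\;=\;\ga_ma_mr^m .
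\]
By Theorem~A, $|z_m|<r\leq|z_{m+1}|$, a contradiction. This proves (iv). \qed

\subsection{Corollary \ref{cor:trunc}}
Apply Theorem~\ref{th:main} to the log-concave sequence that equals $1$ for
$m\leq j\leq n$ and $0$ elsewhere. The inequalities say that the truncations
to three consecutive terms are real-rooted. \qed

\subsection{Theorem \ref{th:dual}}
Let all $a_j\geq0$ and $a_0a_k>0$. We claim that $p=\sum a_jx^j$ lies in
$\iip_k$ if and only if
\begin{equation}\label{eq:ends}
\sum_{0<j<k}a_jx^j<a_0+a_kx^k\quad\text{for all }x>0.
\end{equation}
If $p\in\iip_k$, then $a_0-\sum_{0<j<k}a_jx^j+a_kx^k$ has no positive root,
because for odd $k$ its one real root is negative. This gives \eqref{eq:ends}.

Conversely, assume \eqref{eq:ends} and let $p^*$ be a sign flip fixing $a_0$
and $a_k$. Then $p^*$ is positive on $[0,\infty)$, and on all of $\R$ if $k$ is
even. If $k$ is odd, put $g(x)=p^*(-x)$. For $x>0$, \eqref{eq:ends} gives
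\[
xg'(x)-\tfrac k2\,g(x)
=-\tfrac k2\,(a_0+a_kx^k)+\sum_{0<j<k}\pm\bigl(j-\tfrac k2\bigr)a_jx^j<0 .
\]
So $x^{-k/2}g(x)$ has negative derivative on $(0,\infty)$, where it runs from
$+\infty$ to $-\infty$. Hence $p^*$ has exactly one real root, and the claim
follows.

Both conditions in the theorem are unchanged when $\ga_j$ is replaced by
$c\rho^j\ga_j$, so assume $\ga_0=\ga_k=1$. If all $\ga_j\leq1$, then $T_\ga$
preserves \eqref{eq:ends}. Suppose instead that some $\ga_j>1$. By the
inequality of arithmetic and geometric means, $(k-j)+tkx^j+jx^k$ with $t\geq0$
satisfies \eqref{eq:ends} exactly when $t<1$. Taking $t=1/\ga_j$ gives a
polynomial in $\iip_k$ whose image is not in $\iip_k$. \qed

\section{Future Directions}

Sequences of mixed signs lie outside Theorem~\ref{th:main}, and we have not
classified them. The theorem shows that a real sequence $\ga$ is of the third
kind whenever $(|\ga_j|)$ is log-concave. This condition is not necessary:
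$(1,0,-1)$ is of the third kind.

\medskip
\noindent
{\bf Problem.} \emph{Describe all real multiplier sequences of the third kind,
with no restriction on their signs.}

\end{document}
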